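\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Almost global selection of synchronization modes in the phase model for any number of coupled density oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Density oscillators that share an outer container obey a phase equation whose coupling function is dominated by a repulsive first Fourier component.
We study almost every solution of this equation for any number $n$ of oscillators, when the leading correction is a weak attractive second component with phase lag $\alpha$.
For $n=2m$ and $\cos\alpha\geq1/3$, we prove convergence to two equal clusters in antiphase.
For $n=2m+1\geq5$, we prove convergence to two equal clusters and one solitary oscillator if $\cos2\alpha>1/(n-1)$, and we prove that almost no solution locks if this inequality is reversed.
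For $n\leq5$, the third component may exceed the second.
In particular, the known linear stability of the antiphase, three-phase, and 2-2 partial-in-phase modes is strengthened to almost global attraction.
\end{abstract}

\maketitle

\section{introduction}

Weakly interacting limit-cycle oscillators can be described by their phases alone, with the interaction summarized in a phase coupling function \cite{Kuramoto}.
For identical, globally coupled oscillators, the Fourier components of this function determine the linear stability of the symmetric cluster states \cite{Okuda}.
It is harder to decide which state is reached from a typical initial condition.
If only a repulsive first component is present, typical solutions approach the set on which the first order parameter vanishes \cite{WS,Marvel,Berner}.
For four or more oscillators this set is a continuum, so the higher components select the final mode even when they are very small.

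Coupled density oscillators provide a physical example.
In each unit, a heavy fluid and a light fluid flow alternately through a pore \cite{Martin}, and the units interact through the water level of a shared container.
Several cluster modes have been seen in experiments \cite{Miyakawa,Horie}.
Takeda, Ito, and Kitahata \cite{Takeda} computed the coupling function from a hydrodynamic simulation and found it to be repulsive and nearly sinusoidal.
They identified the antiphase, three-phase, and 2-2 partial-in-phase modes as the stable modes for $n=2$, $3$, and $4$, using simulations, phase portraits, and eigenvalues.
For larger $n$, the closest work is that of Munyayev \textit{et al.} \cite{Munyayev} on phase oscillators with inertia.
They found numerically that a second component makes two equal clusters prevalent for even $n$, and two equal clusters with a solitary oscillator prevalent for odd $n$.
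They named the latter the cyclops state.
Its local stability conditions and bifurcations were studied in Refs.~\cite{Bolotov,Khamkov}.
In these works, the evidence for global attraction comes from sampling initial conditions.
To our knowledge, no proof has been given, with or without inertia.

Here we prove almost global attraction in the phase equation for every $n$, and we find the exact range of the phase lag in which it holds for odd $n$.
The argument has three parts.
First, we reduce the dynamics to a slow flow on the set where the first order parameter vanishes.
Second, we construct an explicit weighted volume that this flow expands, which forces almost every solution to form a cluster of $\lfloor n/2\rfloor$ oscillators.
The principle is Rantzer's dual Lyapunov method \cite{Rantzer}, which has been used to certify in-phase synchronization \cite{Kudeyt}; the new ingredient is the identity in Eq.~(\ref{eq:D}).
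Third, we classify the fixed points and show that the flow is gradient-like once such a cluster has formed.
We then treat $n\leq5$ under weaker assumptions and reexamine the water-level criterion proposed in Ref.~\cite{Takeda}.

\section{phase model}

We consider the phase equation of Ref.~\cite{Takeda},
\begin{align}
\frac{d\phi_j}{dt}&=\omega+\sum_{l\neq j}\Gamma(\phi_l-\phi_j),\qquad j=1,\ldots,n,\\
\Gamma(\phi)&=\frac{a_0}{2}+\sum_{k=1}^{K}(a_k\cos k\phi+b_k\sin k\phi),
\end{align}
with an arbitrary finite order $K$.
We write $c_k=b_k+ia_k$ and $z_j=e^{i\phi_j}$, and $\langle\cdot\rangle$ denotes the mean over the oscillators.
The order parameters are $R_k=\langle z^k\rangle$, and $r=|R_2|$.
In a rotating frame, and with time multiplied by $n$, the equation becomes
\begin{align}
\dot\phi_j=v(\phi_j),\qquad v(\phi)=\sum_{k=1}^K\Im\left(c_kR_ke^{-ik\phi}\right).
\label{eq:model}
\end{align}
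Throughout, $n$, $K$, and $c_1$ are fixed, with $b_1<0$ and $a_1$ arbitrary.
We put $m=\lfloor n/2\rfloor$.

States that differ by a common rotation are identified.
Thus a fixed point is a phase-locked state, and convergence refers to the phase differences.
``Almost every'' refers to the Lebesgue measure of initial conditions.
A cluster is a maximal group of oscillators with equal phases.
Clusters, and hence the cyclic order of the phases, are preserved by Eq.~(\ref{eq:model}).

The following modes are defined up to relabeling.
For $n=2m$, the $m$-$m$ mode consists of two clusters of size $m$ in antiphase.
For $n=2m+1$, the $m$-$m$-1 mode, or cyclops state, consists of a solitary oscillator and two clusters of size $m$.
In the limit $c_k\to0$ ($k\geq2$), the clusters are at phases $\pm\gamma$ relative to the solitary oscillator, where
\begin{align}
\cos\gamma=-\frac{1}{n-1},\qquad 0<\gamma<\pi.
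\end{align}
If $3$ divides $n$, the three-phase mode consists of three equal and equally spaced clusters.

\section{results}

\begin{theorem}
Let $n\geq4$ and $|\alpha|<\pi/2$.
There is $\delta>0$ with the following property.
Suppose that
\begin{align}
c_2=\varepsilon e^{i\alpha},\quad 0<\varepsilon<\delta,\quad |c_k|\leq\delta\varepsilon\quad(k\geq3),
\label{eq:small}
\end{align}
and, if $3$ divides $n$, that
\begin{align}
\sum_{3\mid k}kb_k\leq0.
\label{eq:sign}
\end{align}

(i) If $n$ is even and $\cos\alpha\geq1/3$, almost every solution converges to the $m$-$m$ mode.

(ii) If $n$ is odd and $\cos2\alpha>1/(n-1)$, almost every solution converges to the $m$-$m$-1 mode.

(iii) If $n$ is odd and $\cos2\alpha<1/(n-1)$, almost no solution converges.

(iv) If $n$ is even, almost no solution converges to a fixed point other than the $m$-$m$ mode, whatever the value of $\alpha$.
\end{theorem}

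In terms of the Fourier coefficients, the conditions in (i) and (ii) are $|a_2|\leq2\sqrt2\,b_2$ and $|a_2|<\sqrt{1-2/n}\,b_2$.
Neither involves $a_1$.
Condition (\ref{eq:sign}) holds automatically for $K=2$.

The coupling function computed in Ref.~\cite{Takeda} has a third component larger than the second.
The next theorem allows this.
We define
\begin{align}
g(\psi)=\sum_{k\ \mathrm{even}}b_k\sin k\psi .
\end{align}

\begin{theorem}
There is $\delta>0$ such that (i) and (ii) hold whenever $|c_k|<\delta$ for all $k\geq2$.

(i) For $n=2$ and $n=3$, every solution with distinct phases converges to the antiphase and three-phase mode, respectively.

(ii) For $n=4$, suppose that $g>0$ on $(0,\pi/2)$ and $g'(\pi/2)<0$.
Then almost every solution converges to the 2-2 mode.

(iii) For $n=5$, fix a real $\alpha$ and $C>0$.
Suppose that $c_2+\frac32\bar c_3=\varepsilon e^{i\alpha}$, $|c_3|\leq C\varepsilon$, and $|c_k|\leq\delta\varepsilon$ for $k\geq4$, where $0<\varepsilon<\delta$ and $\delta$ is small depending on $\alpha$ and $C$.
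Then almost every solution converges to the equally spaced five-phase mode if $\cos\alpha<0$, converges to the 2-2-1 mode if $\cos\alpha>\sqrt{5/8}$, and fails to converge if $0<\cos\alpha<\sqrt{5/8}$.
\end{theorem}

The sign conditions in Theorem 2(ii) are the ones reported in Fig.~7(d) and Appendix B of Ref.~\cite{Takeda}.
Theorem 1 is proved in Secs.~IV and V, and Theorem 2 in Sec.~VI.

\section{analysis of phase dynamics}

We use three standard facts.

(F) \textit{Slow manifolds} \cite{Fenichel}.
Consider a smooth field $F_0+\varepsilon F_1$, where $F_1$ depends smoothly on parameters in a compact set.
Suppose that $F_0$ has a manifold of fixed points whose transverse eigenvalues have negative real parts.
For small $\varepsilon$, a compact piece of it persists as a locally invariant graph of any prescribed finite smoothness.
A neighborhood independent of $\varepsilon$ is projected to the graph by a $C^1$ submersion.
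Each solution in this neighborhood approaches the orbit of its projection exponentially, as long as that orbit stays in the piece.
The field on the graph is $\varepsilon[\Pi F_1+O(\varepsilon)]$, including derivatives, where $\Pi$ projects onto the tangent space along the range of $DF_0$.
A finite symmetry group is preserved by using symmetric cutoffs in the construction.

(S) \textit{Unstable fixed points} \cite{Shub}.
A fixed point with an eigenvalue of positive real part has a neighborhood in which only a null set of orbits stays forever.
The same neighborhood works for all $C^1$-close fields.
Indeed, their time-one maps preserve a fixed cone around the unstable subspace and expand differences lying in it, so the trapped points lie on a Lipschitz graph of positive codimension.

(C) \textit{Chain recurrence} \cite{Conley}.
Suppose that a flow on a compact set has finitely many fixed points and a continuous function that increases strictly along all other orbits.
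Then its chain recurrent set consists of the fixed points, and that of any sufficiently close flow lies in a prescribed neighborhood of them.
Moreover, every compact $\omega$-limit set is connected and is chain recurrent for the flow restricted to it.

\subsection{Reduction to the slow flow}

If the phases move with velocity $\Im(\Lambda e^{-i\phi}+We^{-2i\phi})$, then
\begin{align}
&\frac{d}{dt}\log|z_j-z_l|=\frac{\dot\phi_j-\dot\phi_l}{2}\cot\frac{\phi_j-\phi_l}{2}\nonumber\\
&\qquad=-\frac12\Re\left[\bar\Lambda(z_j+z_l)+\bar W(z_j+z_l)^2\right].
\label{eq:pair}
\end{align}
Each further component of $v$ adds a term $O(|c_k|)$.
Define
\begin{align}
L=\sum_{j<l}\log|z_j-z_l|,\qquad M=\{R_1=0\}.
\end{align}
Summing Eq.~(\ref{eq:pair}) with $\Lambda=c_1R_1$ gives
\begin{align}
\dot L=\frac{n(n-1)}{2}|b_1||R_1|^2+O\Big(\max_{k\geq2}|c_k|\Big).
\label{eq:fast}
\end{align}
Since $L$ is bounded above, every solution with distinct phases enters any prescribed neighborhood of $M$ when the higher components are small enough.

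With the first component alone, $M$ consists of fixed points, and $\dot R_1=\frac12(c_1R_1-R_2\bar c_1\bar R_1)$.
As a real-linear map of $R_1$, the right-hand side has trace $b_1$ and determinant $|c_1|^2(1-r^2)/4$.
Thus, where $r<1$, $M$ is a transversally attracting manifold of dimension $n-3$ (see also Ref.~\cite{Berner}).
The only points of $M$ with $r=1$ are the $m$-$m$ states for even $n$.

The range of the linearization is spanned by the vectors $(\cos\phi_j)_j$ and $(\sin\phi_j)_j$, which also span the normal space of $M$.
Hence $\Pi$ is the orthogonal projection for every $a_1$.
The projection of the second component, divided by $\varepsilon$, is the field $X$ given by
\begin{align}
\dot\phi_j=u(\phi_j),\qquad u(\phi)=\Im\left(We^{-2i\phi}+\Lambda e^{-i\phi}\right),
\label{eq:slow}
\end{align}
where $W=e^{i\alpha}R_2$.
The tangency condition $\dot R_1=0$ reads $\Lambda-R_2\bar\Lambda=\bar WR_3$, so that
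\begin{align}
\Lambda=\bar Ws+R_2W\bar s,\qquad s=\frac{R_3}{1-r^2}.
\label{eq:Lambda}
\end{align}
We write $Xf$ for the derivative of a function $f$ along $X$, and $M(r_0)=M\cap\{r\leq r_0\}$.

\begin{lemma}
There is $r_0<1$, with $M(r_0)=M$ for odd $n$, such that the following holds under Eq.~(\ref{eq:small}) for small $\delta$.
Near $M(r_0)$ there is a permutation-equivariant field $Y=X+O(\delta)$ in $C^3$.
Each solution with distinct phases either converges to the $m$-$m$ mode, or is asymptotic to the lift to the slow manifold of a $Y$-orbit that stays in $M(r_0)$.
A null set of such orbits corresponds to a null set of solutions.
\end{lemma}

\begin{proof}
For odd $n$, apply (F) to the compact manifold $M$ and use Eq.~(\ref{eq:fast}).
The field $Y$ is the field on the graph, pulled back to $M$ and divided by $\varepsilon$.

For even $n$, Appendix A shows that the basin of the $m$-$m$ states contains an open neighborhood $U$ of these states that is independent of the small parameters.
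Choose $r_0$ with $M\cap\{r\geq r_0\}\subset U$, and apply (F) to a piece slightly larger than $M(r_0)$.
Take the neighborhood in (F) so thin that a solution lies in $U$ when its projection has $r\geq r_0$.
Together with $U$, this neighborhood covers a neighborhood of $M$, so Eq.~(\ref{eq:fast}) applies again.

The last assertion holds because the flow over any integer time, followed by the projection in (F), is a submersion.
\end{proof}

\subsection{An expanding weighted volume}

For $0<\beta<4/(n-2)$, we introduce on $M$ the weight
\begin{align}
\rho=(1-r^2)\prod_{j<l}|z_j-z_l|^{-\beta}.
\end{align}
A field $Y$ expands the weighted volume at the rate
\begin{align}
D_Y=\dv Y+Y\log\rho .
\end{align}
On $M$ we have $\sum_{j<l}(z_j+z_l)^2=n(n-2)R_2$, so Eq.~(\ref{eq:pair}) yields
\begin{align}
XL=-\frac{n(n-2)}{2}r^2\cos\alpha.
\label{eq:XL}
\end{align}
In Appendix B we compute $\dv X$ and show that $|s|\leq1$.
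Writing $\beta=(4-2\eta)/(n-2)$ and combining Eqs.~(\ref{eq:XL}) and (\ref{eq:div}), we obtain
\begin{align}
D_X&=\left[2(1-|s|^2)+3r^2|s|^2-n\eta r^2\right]\cos\alpha\nonumber\\
&\quad+\Re\left(e^{-i\alpha}\bar R_2^{\,3}s^2\right).
\label{eq:D}
\end{align}
The contraction of ordinary volume, which is proportional to $n$, cancels exactly at $\beta=4/(n-2)$.
For even $n$, this is also the limiting exponent allowed by the integrability estimate in Lemma 3.

\begin{lemma}
Let $0<r_1\leq r_0$ and $r_1<3\cos\alpha$.
There is $\beta\in(0,4/(n-2))$ such that, under Eqs.~(\ref{eq:small}) and (\ref{eq:sign}) with small $\delta$, we have $D_Y\geq0$ on $M(r_1)$.
Equality is possible only at three-phase states.
\end{lemma}

\begin{proof}
Let $h=\min\{\cos\alpha,3\cos\alpha-r_1\}$ and $\eta=h/(2n)$.
Equation~(\ref{eq:D}) and $|s|\leq1$ give
\begin{align}
D_X&\geq h\left[2(1-|s|^2)+r^2|s|^2-r^2/2\right]\nonumber\\
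&\geq h\left(1-|s|^2+r^2/2\right)\geq\frac h4\left(1-|R_3|^2\right).
\label{eq:lower}
\end{align}
The last step uses $1-|R_3|^2\leq1-|s|^2+2r^2$.

By equivariance, $Y(\phi_j-\phi_l)$ vanishes on the smooth hypersurface $\phi_j=\phi_l$ of $M$.
By Hadamard's lemma, $Y\log|z_j-z_l|$ extends across it as a $C^2$ function, and $D_Y=D_X+O(\delta)$ in $C^2$.

On $M$, the function $1-|R_3|^2=n^{-2}\sum_{j<l}|z_j^3-z_l^3|^2$ vanishes only at the finitely many three-phase states.
It remains to examine a small neighborhood of such a state $\phi^*$, where $n\geq6$.
We have $D_X(\phi^*)=0$, so the Hessian of $D_X$ is positive definite there by Eq.~(\ref{eq:lower}).
Hence the Hessian of $D_Y$ is positive definite on a fixed neighborhood.

The tangent space at $\phi^*$ consists of the directions that split the three clusters.
Permutations within the clusters fix no nonzero tangent vector, so $Y$ and the gradient of $D_Y$ vanish at $\phi^*$.
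Including the cyclic exchange of the clusters, symmetry also forces the slow manifold to pass through $\phi^*$ with this tangent space.
The splitting directions have the eigenvalue $v'(\phi_j^*)$ in Eq.~(\ref{eq:model}).
Thus $DY(\phi^*)=\lambda^* I$, where
\begin{align}
\varepsilon\lambda^*=-\sum_{3\mid k}kb_k\geq0.
\label{eq:three}
\end{align}
There are $n(n-3)/6$ pairs inside the clusters, and therefore $D_Y(\phi^*)=(n-3)(1-\beta n/6)\lambda^*\geq0$.
Since $\phi^*$ is the strict minimum of $D_Y$ on the neighborhood, the lemma follows.
\end{proof}

Let $\Sigma$ be the set of points of $M$ that have a cluster of size $m$.
A larger cluster is incompatible with $R_1=0$.

\begin{lemma}
In the setting of Lemma 2, let $E\subset M(r_1)$ be compact.
Apart from a null set, every $Y$-orbit that stays in $E$ has its $\omega$-limit set in $\Sigma$.
\end{lemma}

\begin{proof}
We first show that $\rho$ is locally integrable outside $\Sigma$.
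At any point, the directions that split clusters are tangent to $M$, so the differences within clusters can be included among local coordinates.
Consider a cluster of size $k\leq m-1$ with phases $x_1,\ldots,x_k$.
Each pair is adjacent in a fraction $2/k$ of all orderings $\pi$.
The inequality between the geometric and arithmetic means thus gives
\begin{align}
\prod_{j<l}|x_j-x_l|^{-\beta}\leq\frac1{k!}\sum_\pi\prod_{j=1}^{k-1}|x_{\pi(j+1)}-x_{\pi(j)}|^{-\beta k/2}.
\end{align}
Each term is locally integrable because $\beta k/2<1$.

We now follow Rantzer's argument.
Let $\Phi_t$ be the flow of $Y$, and let $B$ be the compact set of points whose forward orbits stay in $E$.
For a compact $G\subset B\setminus\Sigma$, let $G_t=\{x\in B:\Phi_tx\in G\}$.
Liouville's formula gives
\begin{align}
\int_{G_t}D_Y\rho\,dx=-\int_{G\cap\Phi_tB}\frac{\partial H}{\partial t}(t,y)\,\rho(y)\,dy,
\end{align}
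where $H(t,y)=\exp[-\int_0^tD_Y(\Phi_{-t'}y)\,dt']$.
For fixed $y$, the times with $y\in\Phi_tB$ form an interval starting at $0$.
Integration over $t\geq0$ therefore yields
\begin{align}
\int_B\tau_G\,D_Y\rho\,dx\leq\int_G\rho\,dy<\infty,
\end{align}
where $\tau_G(x)$ is the total time that the forward orbit of $x$ spends in $G$.
Since $D_Y\rho>0$ almost everywhere, $\tau_G$ is finite almost everywhere in $B$.
We apply this to $G=\{x\in B:\operatorname{dist}(x,\Sigma)\geq1/N\}$ for all positive integers $N$.
The speed is bounded, so an orbit with a limit point outside $\Sigma$ would spend infinite time in one of these sets.
\end{proof}

\begin{proof}[Proof of Theorem 1(i)]
Since $3\cos\alpha\geq1>r_0$, we may take $r_1=r_0$ and $E=M(r_0)$.
For even $n$, $\Sigma$ consists of the $m$-$m$ states and is disjoint from $E$.
Hence only a null set of orbits stays in $M(r_0)$, and Lemma 1 gives the result.
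\end{proof}

\section{linear stability analysis}

\subsection{Fixed points of the slow flow}

When Eq.~(\ref{eq:slow}) is differentiated, the variation of $\Lambda$ contributes only a normal vector.
The derivative of $X$ on $M$ is therefore the restriction of $\Pi J$ to the tangent space, where
\begin{align}
J_{jl}=u'(\phi_j)\delta_{jl}+\frac2n\Re\left(e^{i\alpha}z_l^2\bar z_j^2\right).
\label{eq:J}
\end{align}

\begin{lemma}
Let $|\alpha|<\pi/2$.

(a) Every fixed point of $X$ with $r<1$, other than the three-phase and $m$-$m$-1 states, has an eigenvalue with positive real part.

(b) The $m$-$m$-1 state is a hyperbolic sink if $\cos2\alpha>1/(n-1)$, and has a positive eigenvalue if $\cos2\alpha<1/(n-1)$.

(c) There are finitely many fixed points with $0<r<1$.
\end{lemma}

\begin{proof}
(a) If $r=0$, then $u\equiv0$, and the sum of the eigenvalues is $2(1-|R_3|^2)\cos\alpha$ by Eq.~(\ref{eq:div}).
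This is positive except at three-phase states.

If $r>0$, the phases are zeros of $u-\Omega$ for some constant $\Omega$.
This trigonometric polynomial has degree two, so there are at most four clusters; a similar count appears in Ref.~\cite{Munyayev}.
Since $r<1$, there are at least three.
Denote their sizes by $n_a$, their positions by $w_a=e^{i\theta_a}$, and the slopes by $\lambda_a=u'(\theta_a)$.
If $n_a\geq2$, then $\lambda_a$ is the eigenvalue of the directions that split cluster $a$.

Suppose that there are three clusters.
Either $u-\Omega$ has four simple zeros with alternating slopes, or it has one double zero and two simple zeros with opposite slopes.
In both cases some $\lambda_a$ is positive.
The state thus has a positive eigenvalue unless that cluster has size one.
The sizes are the sides of a nondegenerate triangle because $\sum_an_aw_a=0$.
If one side is $1$, the other two are equal, which gives the $m$-$m$-1 state.

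Suppose that there are four clusters.
All zeros are simple, and we may assume that $\lambda_a<0$ whenever $n_a\geq2$.
Write $u-\Omega=z^{-2}P(z)$ with $z=e^{i\phi}$ and a quartic $P$, so that $\lambda_a=iP'(w_a)/w_a$.
By Lagrange interpolation, $\sum_aw_a^k/\lambda_a$ vanishes for $k=-1,0,1$ and is nonzero for $k=2$.
Let $\xi$ be the vector whose entries on cluster $a$ equal $1/(n_a\lambda_a)$.
It is tangent to $M$ and orthogonal to the common rotation.
It is therefore tangent to the invariant curve of states with these four clusters, and so it is an eigenvector.
Its eigenvalue has the sign of
\begin{align}
\xi^{\mathsf T}J\xi=\sum_a\left(\frac1{n_a}-1\right)\frac1{\lambda_a}+\frac{2\cos\alpha}{n}\left|\sum_a\frac{w_a^2}{\lambda_a}\right|^2>0,
\end{align}
where we used $\sum_a1/\lambda_a=0$.

(b) This state is a fixed point by symmetry.
Place the solitary oscillator at $0$.
Then $R_2=-r$ with $r=(m-1)/m$, and
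\begin{align}
u-\Omega=-\Im\left[\bar W(z-1)(z-e^{i\gamma})(z-e^{-i\gamma})/z\right],
\end{align}
because the difference of the two sides has degree at most one and has three zeros.
The slopes at $\pm\gamma$ are
\begin{align}
\lambda_\pm=-4r\sin\gamma\,\sin\frac\gamma2\,\cos\left(\frac\gamma2\mp\alpha\right).
\end{align}
Each has multiplicity $m-1$, which accounts for all $n-3$ eigenvalues.
Their sum is negative, and their product has the sign of $\cos2\alpha+\cos\gamma$.

(c) Three-cluster states are rigid triangles, so there are finitely many.
For four clusters, the product of the roots of $P$ is $-W/\bar W$.
Hence
\begin{subequations}
\label{eq:alg}
\begin{gather}
\sum_an_aw_a=0,\qquad\sum_an_aw_a^{-1}=0,\label{eq:alg1}\\
e^{i\alpha}\sum_an_aw_a^2+e^{-i\alpha}w_1w_2w_3w_4\sum_an_aw_a^{-2}=0.\label{eq:alg2}
\end{gather}
\end{subequations}
For given sizes, the solutions with nonzero complex $w_a$, modulo a common factor, form an affine variety.
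If it were infinite, it would be noncompact.
After relabeling, there would be solutions with $|w_1|\geq\cdots\geq|w_4|$ and $w_4/w_1\to0$.
By Eq.~(\ref{eq:alg1}), the ratios $w_1/w_2$ and $w_3/w_4$ stay bounded.
It follows that $w_3/w_2\to0$, $w_2/w_1\to-n_1/n_2$, and $w_4/w_3\to-n_4/n_3$.
Dividing Eq.~(\ref{eq:alg2}) by $w_1w_2$ and passing to the limit gives
\begin{align}
e^{i\alpha}(n_1+n_2)+e^{-i\alpha}(n_3+n_4)=0.
\end{align}
This is impossible, since the real part is $n\cos\alpha>0$.
\end{proof}

\subsection{Selection of the mode}

\begin{proof}[Proof of Theorem 1(iii) and (iv)]
In these cases every fixed point of $X$ in $M(r_0)$ has a neighborhood in which only a null set of $Y$-orbits stays.
For a three-phase state, this follows from Lemma 3 with a small $r_1$, since the state has $r=0$ and lies outside $\Sigma$.
For all other fixed points, it follows from Lemma 4 and (S).
Finitely many of these neighborhoods cover the fixed points of $X$, and for small $\delta$ they also cover those of $Y$.
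Thus only a null set of $Y$-orbits converges in $M(r_0)$, and Lemma 1 applies.
\end{proof}

\begin{proof}[Proof of Theorem 1(ii)]
Here $\cos\alpha>1/\sqrt2$, so Lemma 3 applies with $E=M$.
Almost every $Y$-orbit therefore has its $\omega$-limit set in $\Sigma$.
The $m$-$m$-1 states are fixed points of $Y$ by symmetry, and they are sinks by Lemma 4(b).
We must show that almost no orbit has an $\omega$-limit set in $\Sigma$ that avoids them.

For a set $A$ of $m$ oscillators, let $\Sigma_A\subset M$ be the compact set where they coincide.
It is invariant under $X$ and $Y$.
Two different sets $\Sigma_A$ meet only in $m$-$m$-1 states.
By connectedness, the $\omega$-limit set in question lies in a single $\Sigma_A$.

On $\Sigma_A$, place the cluster $A$ at phase $0$.
The other $m+1$ phases lie in $(0,2\pi)$, and their cosines sum to $-m$.
The Cauchy--Schwarz inequality gives
\begin{align}
n\Re R_2=2\sum_j\cos^2\phi_j-n\geq\frac{2m^2}{m+1}-1>0.
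\end{align}
Consequently,
\begin{align}
F=\Re\left(e^{-i\alpha}\log R_2\right)-2\langle\phi\rangle\sin\alpha
\end{align}
is single-valued and smooth on $\Sigma_A$.
This expression is unchanged by a small common rotation, so we may differentiate it with Eq.~(\ref{eq:slow}).
We have $XR_2=2i\langle z^2u\rangle$ and $\langle zu\rangle=0$, which give $\Re(\bar W\,XR_2)=2\langle u^2\rangle$.
We also have $\langle u\rangle=r^2\sin\alpha$.
Therefore
\begin{align}
XF=\frac{2}{r^2}\left(\langle u^2\rangle-\langle u\rangle^2\right),
\end{align}
which is positive except at fixed points.

By Lemma 4(c) and (C), for small $\delta$ the $\omega$-limit set lies in a prescribed small neighborhood of one fixed point of $X$ in $\Sigma_A$.
This point is not an $m$-$m$-1 state, because a fixed neighborhood of such a state lies in its basin.
It is not a three-phase state, because $r>0$.
By Lemma 4(a) and (S), only a null set of orbits eventually stays in its neighborhood.
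Lemma 1 completes the proof.
\end{proof}

\section{two to five oscillators}

\begin{proof}[Proof of Theorem 2(i)]
The set $M$ consists of the antiphase state for $n=2$ and of the two three-phase states for $n=3$.
By symmetry, these are fixed points for every $\Gamma$.
With the first component alone, their eigenvalues in Eq.~(\ref{eq:model}) are $b_1$ and $(b_1\pm ia_1)/2$, respectively.
Thus their basins contain a fixed neighborhood of $M$ for small $\delta$, and Eq.~(\ref{eq:fast}) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem 2(ii)]
Order the phases as $\phi_1<\phi_2<\phi_3<\phi_4<\phi_1+2\pi$.
Write $\phi_{1,3}=\Theta\mp A$ and $\phi_{2,4}=\Theta+\psi\mp B$, with $A,B,\psi\in(0,\pi)$.
Put $x=\cos A$, $y=\cos B$, and
\begin{align}
S=x^2+y^2,\qquad Q=|x+e^{i\psi}y|^2=4|R_1|^2.
\end{align}
Each of $|x\sin\psi|$, $|y\sin\psi|$, and $\big||x|-|y|\big|$ is at most $\sqrt Q$.
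The chords $z_1z_3$ and $z_2z_4$ meet in the unit disk, at a point whose squared modulus is $(x^2+y^2-2xy\cos\psi)/\sin^2\psi$.
Hence $2S-Q\leq\sin^2\psi$.
Multiplication by $S\leq2$ gives
\begin{align}
S^2\leq2Q.
\label{eq:SQ}
\end{align}

Define polynomials by $T_k(\cos A)=\cos kA$ and $P_k(\cos A)=\cot A\sin kA$.
Both have the parity of $k$.
Equation~(\ref{eq:model}) gives
\begin{align}
\dot A=-\frac12\sum_k\sin kA\,\Re\left\{c_k\left[T_k(x)+e^{ik\psi}T_k(y)\right]\right\},
\end{align}
and $\dot B$ follows by exchanging $A$ and $B$ and reversing $\psi$.
Therefore
\begin{gather}
\frac{d}{dt}\log(\sin A\sin B)=-\frac12\sum_k\Re(c_kG_k),\\
G_k=\left[T_k(x)+e^{ik\psi}T_k(y)\right]\left[P_k(x)+e^{-ik\psi}P_k(y)\right].\nonumber
\end{gather}
In particular, $G_1=Q$.

For odd $k$ and an odd polynomial $f$, the map $\Psi(w)=(w/|w|)^kf(|w|)$ is Lipschitz on the unit disk, and
\begin{align}
f(x)+e^{ik\psi}f(y)=\Psi(x)-\Psi(-e^{i\psi}y)=O(\sqrt Q).
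\end{align}
Thus $G_k=O(Q)$.
For even $k$, we have $T_k(x)=(-1)^{k/2}+O(x^2)$ and $P_k(x)=-(-1)^{k/2}kx^2+O(x^4)$.
The bounds above then give
\begin{align}
G_k&=-k\left[S(1+\cos k\psi)+i(x^2-y^2)\sin k\psi\right]+O(S^2)\nonumber\\
&=-2kS+O(Q).
\end{align}
The hypothesis implies $g'(0)\geq0$, so for small $\delta$
\begin{align}
\frac{d}{dt}\log(\sin A\sin B)&=\frac{|b_1|}2Q+g'(0)S+O(\delta Q)\nonumber\\
&\geq\frac{|b_1|}4Q.
\end{align}

By LaSalle's principle and Eq.~(\ref{eq:SQ}), the $\omega$-limit set lies in the segment $x=y=0$, $0\leq\psi\leq\pi$, formed by two antiphase pairs.
On this segment $\dot\psi=-g(\psi)$.
Since $g(\pi-\psi)=-g(\psi)$, the only fixed points are $\psi=0$, $\pi/2$, and $\pi$.
By (C), the solution converges to one of them.
The four-phase state $\psi=\pi/2$ has the eigenvalue $-g'(\pi/2)>0$, so it attracts a null set by (S).
The other two are 2-2 states.
\end{proof}

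\begin{proof}[Proof of Theorem 2(iii)]
Let $e_k$ be the elementary symmetric polynomials of $z_1,\ldots,z_5$.
They satisfy $\bar e_ke_5=e_{5-k}$.
On $M$ we have $e_1=e_4=0$, $5R_2=-2e_2$, and $5R_3=3e_3$.
Hence $z_j^3=e_5\bar z_j^2+e_3-e_2z_j$ and $\bar R_3e_5=-\frac32R_2$.
Up to a common rotation and a vector normal to $M$, it follows that
\begin{align}
\Im\left(c_3R_3\bar z_j^3\right)=\Im\left(\tfrac32\bar c_3R_2\bar z_j^2\right).
\end{align}
The slow field is thus again $Y=X+O(\delta)$.
For $\cos\alpha>0$, the proofs of Theorem 1(ii) and (iii) apply unchanged, and $\cos2\alpha=1/4$ corresponds to $\cos\alpha=\sqrt{5/8}$.

Now let $\cos\alpha<0$.
On $M$, the condition $r=0$ means $e_2=e_3=0$, which gives the five-phase states.
By Eq.~(\ref{eq:J}), their eigenvalues are $e^{\pm i\alpha}$, so they are sinks of $Y$ whose basins contain fixed neighborhoods.
Outside these neighborhoods, Eq.~(\ref{eq:XL}) gives a positive lower bound for $YL$ when $\delta$ is small.
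Since $L$ is bounded above, every $Y$-orbit with distinct phases enters one of them.
\end{proof}

\section{discussion}

We first examine the hypotheses of Theorem 1.
For odd $n$, parts (ii) and (iii) show that the bound on the phase lag is sharp.
Condition (\ref{eq:sign}) is necessary, because otherwise the eigenvalue $\lambda^*$ in Eq.~(\ref{eq:three}) is negative and the three-phase mode is a competing sink.
The constant $\delta$ cannot be uniform in $n$.
For $K=2$ and $a_1=a_2=0$, two antiphase clusters whose sizes differ by $d$ have the eigenvalues $b_1-2b_2$ and $\pm|b_1|d/n-2b_2$.
Taking $d=1$ or $2$ shows that an unequal pair of clusters is stable once $b_2>|b_1|/n$.

The results give a rigorous counterpart, without inertia, of the prevalence observed in Ref.~\cite{Munyayev}.
For $n=11$, our threshold is $|\alpha|=\frac12\arccos0.1\approx0.735$.
Cyclops states were found to prevail at a lag of $0.3$ \cite{Munyayev}, and persistent switching was found at $0.78$ \cite{Bolotov}.
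These values lie on the expected sides of the threshold, although our theorem does not cover the inertial model used there.

Takeda \textit{et al.} suggested that the selected mode is the one in which the outer water level moves least \cite{Takeda}.
In the phase description, the level changes at the rate $\sum_jf(\phi_j)$, where $f$ is the contribution of one oscillator.
The approach to $M$ cancels the first Fourier component of this sum, in agreement with their criterion.
The subsequent selection does not follow it.
For two antiphase pairs separated by $\psi$, the rate is $\tilde f(\phi)+\tilde f(\phi+\psi)$, where $\tilde f(\phi)=f(\phi)+f(\phi+\pi)$.
By the triangle inequality, its mean absolute value is largest at $\psi=0$.
The attracting 2-2 mode therefore moves the level at least as much as the unstable four-phase mode, which was not among the simulated modes compared in Ref.~\cite{Takeda}.

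Several limitations remain.
The theorems concern the phase equation, not the Navier--Stokes equations from which it is derived.
The constants $\delta$ are not explicit, so we have not checked the smallness conditions for the particular coefficients of Ref.~\cite{Takeda}.
For $n\geq6$, a third component that exceeds the second, as in that simulation, is not covered.
For even $n\geq6$ and $0<\cos\alpha<1/3$, we have excluded other locked modes but not nonstationary attractors.

\section{conclusion}

We proved that a dominant repulsive first Fourier component and a weak attractive second component select one synchronization mode from almost every initial condition, for any number of oscillators and in an explicit range of the phase lag.
The mode is $m$-$m$ for $n=2m$ and $m$-$m$-1 for $n=2m+1$.
For odd $n\geq5$, the range $\cos2\alpha>1/(n-1)$ is sharp, and almost no solution locks beyond it.
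For $n=2$, $3$, and $4$, the modes found in coupled density oscillators attract almost every solution regardless of the ratio between the small odd and even components.
For $n=5$, the outcome is decided by the single combination $2c_2+3\bar c_3$, which can be measured from one oscillator.

\appendix

\section{UNIFORM BASIN OF THE $m$-$m$ MODE}

The set $M$ is singular at the $m$-$m$ states, so (F) does not apply there.
We construct a Lyapunov function that is independent of the small parameters in Eq.~(\ref{eq:small}).

Near such a state, write $\phi_j=\Theta+x_j$ and $\phi_{m+j}=\Theta+\pi+d+y_j$ for $1\leq j\leq m$, with $\sum_jx_j=\sum_jy_j=0$.
Label the oscillators so that $x_j$ and $y_j$ are nondecreasing in $j$.
Put $p=\sum_jx_j^2$, $q=\sum_jy_j^2$, and $\sigma=p+q+|d|$.
A Taylor expansion gives $c_1R_1e^{-i\Theta}=\mu+i\nu+O(\sigma^{3/2})$, where
\begin{align}
\mu+i\nu=-c_1\left(\frac{p-q}{2n}+\frac{id}{2}\right).
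\end{align}
Multiplying by $\bar c_1$ and taking the real part, we find
\begin{align}
\mu=\kappa(p-q)-\frac{a_1}{b_1}\nu,\qquad\kappa=\frac{|c_1|^2}{2n|b_1|}>0.
\label{eq:mu}
\end{align}

On the arcs occupied by the two groups, the slope of $v$ is $\mp\mu-2\varepsilon\cos\alpha+O(\zeta)$, where $\zeta=\sigma^{3/2}+\varepsilon\sigma^{1/2}+\varepsilon\delta$.
Hence
\begin{subequations}
\begin{align}
\dot p&=p\left[-2\mu-4\varepsilon\cos\alpha+O(\zeta)\right],\label{eq:p}\\
\dot q&=q\left[2\mu-4\varepsilon\cos\alpha+O(\zeta)\right].
\end{align}
\end{subequations}
The first component contributes $-2\nu+O(\sigma^{3/2})$ to $\dot d$.
The others contribute $O(\varepsilon\sigma)$, because permutation symmetry excludes terms linear in $x_j$ and $y_j$.
Thus
\begin{align}
\dot\nu=b_1\nu+O(\sigma^{3/2}+\varepsilon\sigma).
\label{eq:nu}
\end{align}
We also use the cross ratio
\begin{align}
\chi=\frac{|z_1-z_m||z_{m+1}-z_n|}{|z_1-z_n||z_m-z_{m+1}|},
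\end{align}
which is comparable to $\sqrt{pq}$.
The first component conserves it exactly \cite{Marvel}, and Eq.~(\ref{eq:pair}) gives
\begin{align}
\dot\chi=\varepsilon\chi\left[-4\cos\alpha+O(\sigma^{1/2}+\delta)\right].
\label{eq:chi}
\end{align}

Choose $C$ so large that $C\chi\geq2\sqrt{pq}$ and $C\kappa|b_1|\geq4|a_1|$, and set
\begin{align}
V=\max\{p,\ q,\ C\chi,\ C|\nu|\}.
\end{align}
This function is comparable to $\sigma$.
If $V=p>0$, then $q\leq p/4$ and $|\nu|\leq p/C$, so $\mu\geq\kappa p/2$ by Eq.~(\ref{eq:mu}).
The term $-2\mu$ in Eq.~(\ref{eq:p}) then absorbs the error $O(\sigma^{3/2})$, and $\dot p\leq-2\varepsilon p\cos\alpha$ for small $\sigma$ and $\delta$.
The case $V=q$ is symmetric.
If $V=C\chi$ or $V=C|\nu|$, the same decay rate follows from Eq.~(\ref{eq:chi}) or Eq.~(\ref{eq:nu}).

Consequently, there is $V_0>0$, independent of the small parameters, such that the upper right derivative of $V$ is at most $-2\varepsilon V\cos\alpha$ on $\{V<V_0\}$.
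Every solution in this set converges to the $m$-$m$ state.

\section{DIVERGENCE OF THE SLOW FLOW}

We use the volume induced on $M$ by the flat metric.
Identifying common rotations does not change the divergence, since all rotation orbits have the same length.
At a given point, rotate the phases so that $R_2=r$.
The vectors $(\cos\phi_j)_j$ and $(\sin\phi_j)_j$ are then orthogonal, with squared norms $n(1\pm r)/2$.
Hence
\begin{align}
\Pi_{jl}=\delta_{jl}-\frac{2\Re(z_j\bar z_l-rz_jz_l)}{n(1-r^2)},
\end{align}
and $\dv X=\operatorname{tr}(\Pi J)$.

Using $R_1=0$, we obtain for the vector $z^2=(z_j^2)_j$
\begin{align}
\frac1n\|\Pi z^2\|^2=1-\frac{|R_3|^2}{1-r^2}=1-(1-r^2)|s|^2.
\label{eq:norm}
\end{align}
The constant vector lies in the range of $\Pi$, so this quantity is at least $|\langle z^2\rangle|^2=r^2$.
This proves $|s|\leq1$.
The second term of Eq.~(\ref{eq:J}) contributes $2\cos\alpha$ times the quantity in Eq.~(\ref{eq:norm}) to the trace.

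The first term of Eq.~(\ref{eq:J}) contributes
\begin{align}
n\langle u'\rangle-\frac{2}{1-r^2}\left(\langle u'\rangle-r\Re\langle z^2u'\rangle\right).
\label{eq:diag}
\end{align}
From Eq.~(\ref{eq:slow}) and $u'=-\Re(2W\bar z^2+\Lambda\bar z)$, we find
\begin{subequations}
\begin{align}
\langle u'\rangle&=-2r^2\cos\alpha,\\
XR_2&=W-\bar WR_4-\bar\Lambda R_3,\\
\langle z^2u'\rangle&=-W-\bar WR_4-\tfrac12\bar\Lambda R_3\nonumber\\
&=XR_2-2W+\tfrac12\bar\Lambda R_3.
\end{align}
\end{subequations}
Since $X(r^2)=2r\Re(XR_2)$, expression (\ref{eq:diag}) equals
\begin{align}
-2nr^2\cos\alpha-X\log(1-r^2)+r\Re(\bar\Lambda s).
\end{align}
By Eq.~(\ref{eq:Lambda}), the last term is $r^2|s|^2\cos\alpha+r^3\Re(e^{-i\alpha}s^2)$.
Adding the two contributions and writing the result in rotation-invariant form, we arrive at
\begin{align}
&\dv X+X\log(1-r^2)\nonumber\\
&\quad=\left[2(1-|s|^2)+3r^2|s|^2-2nr^2\right]\cos\alpha\nonumber\\
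&\qquad+\Re\left(e^{-i\alpha}\bar R_2^{\,3}s^2\right).
\label{eq:div}
\end{align}

\begin{thebibliography}{99}
\bibitem{Kuramoto} Y. Kuramoto, \textit{Chemical Oscillations, Waves, and Turbulence} (Springer, Berlin, 1984).
\bibitem{Okuda} K. Okuda, Physica D \textbf{63}, 424 (1993).
\bibitem{WS} S. Watanabe and S. H. Strogatz, Physica D \textbf{74}, 197 (1994).
\bibitem{Marvel} S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos \textbf{19}, 043104 (2009).
\bibitem{Berner} R. Berner, S. Yanchuk, Y. Maistrenko, and E. Sch\"oll, Chaos \textbf{31}, 073128 (2021).
\bibitem{Martin} S. Martin, Geophys. Fluid Dyn. \textbf{1}, 143 (1970).
\bibitem{Miyakawa} K. Miyakawa and K. Yamada, Physica D \textbf{151}, 217 (2001).
\bibitem{Horie} M. Horie, T. Sakurai, and H. Kitahata, Phys. Rev. E \textbf{93}, 012212 (2016).
\bibitem{Takeda} N. Takeda, H. Ito, and H. Kitahata, Two-dimensional hydrodynamic simulation for synchronization in coupled density oscillators, arXiv:2210.09762.
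\bibitem{Munyayev} V. O. Munyayev, M. I. Bolotov, L. A. Smirnov, G. V. Osipov, and I. Belykh, Cyclops states in repulsive Kuramoto networks: The role of higher-order coupling, Phys. Rev. Lett. \textbf{130}, 107201 (2023); arXiv:2212.06758.
\bibitem{Bolotov} M. I. Bolotov, V. O. Munyayev, L. A. Smirnov, G. V. Osipov, and I. Belykh, Breathing and switching cyclops states in Kuramoto networks with higher-mode coupling, arXiv:2312.09831.
\bibitem{Khamkov} M. M. Khamkov, M. I. Bolotov, L. A. Smirnov, and I. Belykh, Birth and breakdown of breathing and rotobreathing cyclops states in Kuramoto networks with higher-mode coupling, arXiv:2605.11236.
\bibitem{Rantzer} A. Rantzer, Syst. Control Lett. \textbf{42}, 161 (2001).
\bibitem{Kudeyt} M. Kudeyt \textit{et al.}, Certification of almost global phase synchronization of all-to-all coupled phase oscillators, Chaos Solitons Fractals \textbf{174}, 113838 (2023).
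\bibitem{Fenichel} N. Fenichel, J. Differ. Equations \textbf{31}, 53 (1979).
\bibitem{Shub} M. Shub, \textit{Global Stability of Dynamical Systems} (Springer, New York, 1987).
\bibitem{Conley} C. Conley, \textit{Isolated Invariant Sets and the Morse Index} (American Mathematical Society, Providence, 1978).
\end{thebibliography}

\end{document}
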